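\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\title[Knop's conjecture in positive characteristic]{Knop's conjecture on smooth affine spherical varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
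\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{abstract}
Over the complex numbers, two smooth affine spherical varieties with the same weight monoid are equivariantly isomorphic. This was conjectured by F.~Knop and proved by I.~Losev. We show that the statement is false in every positive characteristic: for a fixed group, arbitrarily many such varieties can share one weight monoid. In characteristic $p\ge5$ we also find all semisimple groups for which it remains true. They are the products of groups of types $\sG_2$, $\sF_4$ and $\sE_8$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $G$ be a connected reductive group over an algebraically closed field $k$, and let $B$ be a Borel subgroup. A normal irreducible $G$-variety $X$ is \textbf{spherical} if $B$ has a dense orbit in it. When $X$ is affine, its \textbf{weight monoid} $\Gamma(X)$ is the set of weights of the $B$-eigenvectors in $k[X]$. For $k=\mathbb C$, Knop conjectured that this invariant separates the smooth affine spherical $G$-varieties. Camus \cite{camus} proved the conjecture in type $\sA$, and Losev \cite{losev} proved it in general. It is the local ingredient in Knop's proof of Delzant's conjecture on multiplicity free Hamiltonian manifolds \cite{knop-ham}.

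Much of the theory of spherical varieties is available in positive characteristic. This includes the theory of embeddings \cite{knop-lv}, localization \cite{knop-loc}, the theory of spherical roots outside characteristic $2$ \cite{knop-roots}, and the classification of the reductive spherical subgroups of simple groups \cite{brundan,knop-roehrle}. To our knowledge, it has not been determined whether Losev's theorem extends as well. In this paper we show that it does not. For $p\ge5$ we decide the question for each semisimple group.

\emph{From now on, $k$ has characteristic $p>0$.} We choose a maximal torus $T$ of $B$ and write $U$ for the unipotent radical of $B$. A \emph{subgroup} is always closed and reduced, while a \emph{subgroup scheme} is closed but may be nonreduced.

\begin{definition}
We say that \textbf{Knop's conjecture holds for $G$} if any two smooth affine spherical $G$-varieties with the same weight monoid are $G$-equivariantly isomorphic.
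\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be semisimple and $p\ge5$. Knop's conjecture holds for $G$ if and only if every simple factor of $G$ has type $\sG_2$, $\sF_4$ or $\sE_8$.
\end{theorem}

It is a consequence of the next two theorems. The first needs no assumption on $p$ and is proved in Section~\ref{sec:counter}.

\begin{theorem}\label{thm:false}
Let $G$ be a connected reductive group with a simple factor of type $\sA_n$, $\sB_n$, $\sC_n$, $\sD_n$, $\sE_6$ or $\sE_7$. There is a monoid $\Gamma$ of dominant weights such that, for every $a\ge0$, at least $a+1$ pairwise nonisomorphic smooth affine spherical $G$-varieties have weight monoid $p^a\Gamma$.
\end{theorem}

The second is proved in Sections~\ref{sec:class} and~\ref{sec:recover}. The varieties it concerns are listed in Proposition~\ref{prop:class}.

\begin{theorem}\label{thm:true}
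Let $G$ be a product of simple groups of types $\sG_2$, $\sF_4$ and $\sE_8$. Assume that $p\neq2$, and that $p\ne3$ if a factor of type $\sG_2$ occurs. Then every smooth affine spherical $G$-variety is homogeneous, and Knop's conjecture holds for $G$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The varieties in Theorem~\ref{thm:false} are homogeneous, and their stabilizers are intersections of two possibly nonreduced parabolic subgroup schemes. Such parabolic subgroup schemes were studied by Wenzel \cite{wenzel} and by Haboush and Lauritzen \cite{haboush-lauritzen}. For $G=\SL(2)$ the varieties themselves are contained in Knop's classification \cite{knop-rank1}. Our point is that their weight monoids coincide.
\item One could also attach to $X$ the set of simple submodules of $k[X]$. This does not restore uniqueness; see Remark~\ref{rem:socle}.
\item For $G=\SL(n)$ the weight monoid does not even determine $X$ as a variety without group action. Restricting to faithful actions does not restore uniqueness either. Both facts are shown in Example~\ref{ex:SLn}.
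\end{enumerate}
\end{remark}

\begin{example}\label{ex:char2}
Some condition on $p$ is necessary in Theorem~\ref{thm:true}. Let $p=2$, let $G$ have type $\sG_2$, and let $K=\SL(3)$, which is a spherical subgroup of $G$. The group $N_G(K)/K$ has order $2$ and acts on each $B$-eigenline of $k[G/K]$ by a character. This character is trivial because $p=2$. So $G/K$ and $G/N_G(K)$ have the same weight monoid, although they are not isomorphic. The same argument applies to $T\subset\SL(2)$.
\end{example}

\begin{remark}
We do not settle the following cases: the exceptional groups in the characteristics excluded from Theorem~\ref{thm:true}, apart from Example~\ref{ex:char2}, and the products of the groups of that theorem with a torus. We also leave open whether uniqueness holds for odd $p$ when all stabilizers are reduced, and whether the full $G$-module $k[X]$ determines $X$.
\end{remark}

\section{Varieties with the same weight monoid}\label{sec:counter}

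\subsection{Preliminaries}
We fix a split $\mathbb F_p$-structure on $(G,B,T)$ and denote by $F\colon G\to G$ its Frobenius endomorphism. Then $F(t)=t^p$ for $t\in T$. If $K$ is a subgroup defined over $\mathbb F_p$, we write $K_{(a)}$ for the kernel of $F^a$ on $K$, and $K^{[a]}=K\cdot G_{(a)}$ for the preimage of $K$ under $F^a\colon G\to G$. Both are taken in the scheme-theoretic sense. We refer to \cite{jantzen} for Frobenius kernels.

The following standard facts will be used without further mention.
\begin{enumerate}[1.]
\item Let $X$ be an irreducible affine $G$-variety. Every $B$-eigenvector of $k(X)$ is a quotient of two $B$-eigenvectors of $k[X]$. Hence $B$ has a dense orbit in $X$ if and only if all $B$-eigenspaces of $k[X]$ have dimension at most $1$.
\item Let $H$ be a subgroup scheme of $G$, and let $K$ be the identity component of $H_\red$. Then $G/H$ is smooth, and $G/K\to G/H$ is finite and surjective. Therefore $G/H$ is spherical if and only if $K$ is a \textbf{spherical subgroup}, that is, has a dense orbit in $G/B$. By Richardson's theorem \cite{richardson}, $G/H$ is affine if and only if $K$ is reductive.
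\item The $G$-varieties $G/H$ and $G/H'$ are isomorphic if and only if the subgroup schemes $H$ and $H'$ are conjugate.
\end{enumerate}

\subsection{Eigenvectors and Frobenius kernels}
A function on $G$ is a $p^a$-th power exactly when it is invariant under $G_{(a)}$. The next lemma says that, for a $B$-eigenvector in $k[G/T]$, it suffices to test the positive root subgroups.

\begin{lemma}\label{lem:power}
Let $U'$ be the unipotent radical of a Borel subgroup containing $T$. Let $H$ be a subgroup scheme of $G$ that contains $T$ and $U'_{(a)}$. Then every $B$-eigenvector of $k[G/H]$ is the $p^a$-th power of a $B$-eigenvector of $k[G/H_\red]$.
\end{lemma}

\begin{proof}
Put $q=p^a$, and let $U''T$ be the Borel subgroup opposite to $TU'$. Since it is conjugate to $B$, we may prove the statement for eigenvectors of $U''T$. Let $f$ be one, viewed as a function on $G$ that is right invariant under $H$. On the big cell we have
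\[
f(vtu)=\chi(t)\,\varphi(u)\qquad(v\in U'',\ t\in T,\ u\in U'),
\]
where $\chi$ is a character of $T$ and $0\ne\varphi\in k[U']$.

The function $\varphi$ is right invariant under $U'_{(a)}$, so it factors through $F^a\colon U'\to U'$. As $k$ is perfect, $\varphi=\psi^q$ for some $\psi\in k[U']$. The right invariance of $f$ under $T$ gives
\[
\psi(u)^q=f(ut)=\chi(t)\,\psi(t^{-1}ut)^q .
\]
Thus the line $k\psi$ is stable under conjugation by $T$. Writing $\psi(t^{-1}ut)=\eta(t)^{-1}\psi(u)$ with a character $\eta$, we obtain $\chi=\eta^q$.

It follows that $f=h^q$, where $h$ is the rational function given by $h(vtu)=\eta(t)\psi(u)$. Since $G$ is normal, $h$ is regular. It is an eigenvector of $U''T$. It is right invariant under $H_\red$ because $q$-th roots in $k[G]$ are unique.
\end{proof}

\subsection{Thickenings of a spherical Levi subgroup}
In this subsection $G$ is simple and not of type $\sG_2$, $\sF_4$ or $\sE_8$. Then there is a proper parabolic subgroup $P\supset B$ whose Levi subgroup $L\supset T$ is spherical in $G$. Indeed, by \cite{brundan} (see also \cite{knop-roehrle}), the following Levi subgroups are spherical in every characteristic:
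\[
\begin{array}{c|cccccc}
\text{type of }G&\sA_n&\sB_n&\sC_n&\sD_n&\sE_6&\sE_7\\ \hline
\text{type of }L&\sA_{n-1}&\sB_{n-1}&\sA_{n-1}&\sD_{n-1}&\sD_5&\sE_6
\end{array}
\]
Let $P^-$ be the opposite parabolic subgroup, so that $P^-\cap P=L$ as schemes.

\begin{definition}
For integers $a,b\ge0$ we put
\[
H_{a,b}:=(P^-)^{[a]}\cap P^{[b]}\qquad\text{and}\qquad X_{a,b}:=G/H_{a,b}.
\]
\end{definition}

\begin{proposition}\label{prop:Xab}
\begin{enumerate}[(a)]
\item The variety $X_{a,b}$ is smooth, affine and spherical.
\item Its weight monoid is $p^{\max(a,b)}\,\Gamma(G/L)$.
\item If $X_{a,b}$ and $X_{a',b'}$ are $G$-isomorphic, then $\min(a,b)=\min(a',b')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (a) holds because $(H_{a,b})_\red=L$ is reductive and spherical.

For (b), suppose first that $a\ge b$. Then $U_{(a)}$ lies in both $G_{(a)}$ and $P$, so
\[
T\cdot U_{(a)}\subset H_{a,b}\subset H_{a,a}=L^{[a]}.
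\]
By Lemma~\ref{lem:power}, each $B$-eigenvector of $k[X_{a,b}]$ has the form $h^{p^a}$, where $h$ is a $B$-eigenvector of $k[G/L]$. Conversely, any such power is invariant under $L$ and under $G_{(a)}$, hence under $H_{a,b}$. This proves (b) for $a\ge b$. If $b\ge a$, we use the unipotent radical of the opposite Borel subgroup in place of $U$.

For (c), note that $G_{(c)}\subset P^{[b]}$ when $c\le b$. When $c>b$ this inclusion fails, since $F^b$ maps $G_{(c)}$ onto $G_{(c-b)}$, whose Lie algebra is not contained in $\Lie P$. The same holds for $P^-$. So $\min(a,b)$ is the largest $c$ with $G_{(c)}\subset H_{a,b}$. As $G_{(c)}$ is normal in $G$, this number depends only on the conjugacy class of $H_{a,b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
The group $G$ has a simple quotient $\overline G$ of one of the listed types. A spherical $\overline G$-variety is a spherical $G$-variety with the same weight monoid. A morphism of $\overline G$-varieties is $G$-equivariant if and only if it is $\overline G$-equivariant. So we may assume $G=\overline G$. By Proposition~\ref{prop:Xab}, the monoid $\Gamma=\Gamma(G/L)$ and the varieties $X_{a,0},X_{a,1},\dots,X_{a,a}$ have the required properties.
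\end{proof}

\begin{remark}\label{rem:socle}
The proof shows that the subalgebras $k[X_{a,0}],\dots,k[X_{a,a}]$ of $k[G]$ contain the same $B$-eigenvectors. A simple submodule is generated by a $B$-eigenvector, so these algebras also have the same socle.
\end{remark}

\begin{example}\label{ex:SLn}
Let $G=\SL(n)$ with $n\ge2$, and let $P$ be the stabilizer of a line in $k^n$. Let $a\ge b$ and $q=p^{a-b}$. Then
\[
X_{a,b}=\{([x],[y])\in\PP^{n-1}\times\PP^{n-1}\colon x_1^qy_1+\dots+x_n^qy_n\ne0\}.
\]
Here $g\in G$ acts on $x$ by $F^b(g)$ and on $y$ by the inverse transpose of $F^a(g)$. The complement of $X_{a,b}$ is a prime divisor of bidegree $(q,1)$. Hence $(i,j)\mapsto i-qj$ identifies $\Pic X_{a,b}$ with $\Z$, and the canonical class becomes $n(q-1)$. Consequently $X_{a,0},\dots,X_{a,a}$ are pairwise nonisomorphic as abstract varieties.

Now let $n\ge3$ and $a\ge1$. The varieties $X_{a,0}$ and $X_{0,a}$ map onto $G/P$ and $G/P^-$, respectively. So $\mathrm{PGL}(n)$ acts on both with trivial scheme-theoretic kernel. They have the same weight monoid. They are not $G$-isomorphic: an element conjugating $H_{a,0}$ to $H_{0,a}$ would lie in $N_G(L)=L$, while $L$ normalizes $H_{a,0}$ and $H_{a,0}\ne H_{0,a}$.
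\end{example}

\section{Smooth affine spherical varieties for $\sG_2$, $\sF_4$ and $\sE_8$}\label{sec:class}

\subsection{The normal bundle of the closed orbit}
In characteristic zero, Luna's slice theorem identifies a smooth affine spherical variety with the normal bundle of its closed orbit. The classification in \cite{knop-vs} starts from this fact. The slice theorem is not available here, and we use a weaker statement, valid for every connected reductive group $G$.

It rests on the following consequence of geometric reductivity; see \cite{grosshans,knop-lv}. \emph{If $R\to R'$ is an equivariant surjection of finitely generated commutative $G$-algebras, then every element of $(R')^U$ has a $p^r$-th power, for some $r$, that lifts to $R^U$.}

\begin{lemma}\label{lem:normal}
Let $X$ be a smooth affine spherical $G$-variety with a closed orbit $Y=G/H$. Let $K$ be the identity component of $H_\red$, and let $N$ be the normal space to $Y$ at the base point. Then $K$ is reductive and has a dense orbit in $G/B\times N$.
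\end{lemma}

\begin{proof}
The group $K$ is reductive because $Y$ is affine. Let $I$ be the ideal of $Y$. The coordinate ring of the normal bundle $\mathcal N$ of $Y$ is the domain $\bigoplus_nI^n/I^{n+1}$. It is a quotient of $\bigoplus_n I^n$.

Let $f,f'\in k[\mathcal N]$ be homogeneous $B$-eigenvectors of the same weight, of degrees $n$ and $n'$. For a suitable power $q$ of $p$, the elements $f^q$ and $f'^q$ lift to $U$-invariants. Taking homogeneous components and $T$-weight components, we obtain $B$-eigenvectors of equal weight in $I^{qn}\setminus I^{qn+1}$ and in $I^{qn'}\setminus I^{qn'+1}$. These are proportional, since $X$ is spherical. Hence $n=n'$, and $f$ and $f'$ are proportional.

So $B$ has a dense orbit in $\mathcal N$. The pullback $G\times^KN$ of $\mathcal N$ to $G/K$ is finite over $\mathcal N$, and therefore has a dense $B$-orbit too. This is equivalent to the assertion.
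\end{proof}

\subsection{Reductive spherical subgroups}
\emph{For the rest of the paper, $G$ and $p$ satisfy the assumptions of Theorem~\ref{thm:true}.} We write $G=G_1\times\dots\times G_r$ with $G_i$ simple, put $B_i=B\cap G_i$, and identify factors of the same type with each other.

We use the following part of the classification of Knop and R\"ohrle \cite{knop-roehrle}. \emph{Every connected reductive spherical subgroup $K_i$ of $G_i$ is conjugate to one of the subgroups of maximal rank in Table~\ref{table:subgroups}.} We take these subgroups to contain $T\cap G_i$, so that they are defined over $\mathbb F_p$. The table also records
\[
\varepsilon_i:=\dim K_i-\dim G_i/B_i .
\]

\begin{table}[h]
\caption{Connected reductive spherical subgroups}\label{table:subgroups}
\[
\begin{array}{c|ccc|ccc|ccc}
G_i&&\sG_2&&&\sF_4&&&\sE_8&\\ \hline
K_i&\sA_1\widetilde\sA_1&\sA_2&\sG_2&\sC_3\sA_1&\sB_4&\sF_4&\sD_8&\sE_7\sA_1&\sE_8\\
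\dim K_i&6&8&14&24&36&52&120&136&248\\
\varepsilon_i&0&2&8&0&12&28&0&16&128
\end{array}
\]
\end{table}

For one entry, counting dimensions will not be enough.

\begin{lemma}\label{lem:E7}
Let $E$ be the factor of type $\sE_7$ of the subgroup $\sE_7\sA_1$ of $\sE_8$. Every orbit of $E$ in the flag variety of $\sE_8$ has codimension at least $3$.
\end{lemma}

\begin{proof}
Since $\dim E=133$ and the flag variety has dimension $120$, we must show that all stabilizers have dimension at least $16$. The group $E$ and its action are defined over $\Z$. The dimension of the stabilizer is upper semicontinuous on the flag scheme over $\Z$, which is irreducible. So it suffices to treat a general point over $\mathbb C$.

There $K=\sE_7\sA_1$ is the complexification of a maximal compact subgroup of the real form $\mathrm{E\,IX}$. Let $Q$ be the complexification of a minimal parabolic subgroup of this real form. By the Iwasawa decomposition, $KQ$ is open, and $Q$ has a Levi subgroup whose derived group $M$ lies in $K$. The type of $M$ is $\sD_4$; see \cite[Appendix~C]{knapp}. Hence $M$ maps trivially to $K/E$, that is, $M\subset E$.

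Every Borel subgroup contained in $Q$ meets $M$ in a Borel subgroup of $M$, which has dimension $16$. The $K$-conjugates of these Borel subgroups are dense in the flag variety, and $K$ normalizes $E$. The lemma follows.
\end{proof}

\begin{definition}\label{def:standard}
A subgroup $K$ of $G$ is \textbf{standard} if there is a partition of $\{1,\dots,r\}$ into \textbf{blocks} $\beta$ such that $K=\prod_\beta K_\beta$, where each $K_\beta\subset G_\beta:=\prod_{i\in\beta}G_i$ is of one of two kinds:
\begin{enumerate}[1.]
\item $\beta=\{i\}$, and $K_\beta$ is a subgroup from Table~\ref{table:subgroups};
\item $\beta=\{i,j\}$ with $G_i=G_j$, and $K_\beta=\{(g,F^d(g))\colon g\in G_i\}$ for some $d\ge0$ and some ordering of $i$ and $j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:standard}
Every connected reductive spherical subgroup $K$ of $G$ is conjugate to a standard subgroup.
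\end{lemma}

\begin{proof}
The image $K_i$ of $K$ in $G_i$ is reductive and spherical, so we may assume that it appears in Table~\ref{table:subgroups}. All the $K_i$ are then semisimple, and hence so is $K$.

Let $S$ be a simple factor of $K$, and let $J$ be the set of indices $i$ for which $S$ has nontrivial image in $G_i$. For $i\in J$ this image is a simple factor of $K_i$ of dimension $\dim S$. Let $K_i'$ be the product of the other simple factors of $K_i$. Let $c_i$ be the least codimension of a $K_i'$-orbit in $G_i/B_i$.

The image of $K$ in $\prod_{i\in J}G_i$ is spherical and lies in $S\cdot\prod_{i\in J}K_i'$. Therefore
\begin{equation}\label{eq:codim}
\sum_{i\in J}c_i\le\dim S.
\end{equation}
On the other hand $c_i\ge\dim G_i/B_i-\dim K_i'=\dim S-\varepsilon_i$.

Suppose that $S$ is not of type $\sG_2$, $\sF_4$ or $\sE_8$. For the types $\sA_2$, $\sB_4$ and $\sE_7$ we get $c_i\ge6$, $24$ and $117$, respectively. For the types $\sA_1$, $\sC_3$ and $\sD_8$ we get $c_i\ge\dim S$, either because $\varepsilon_i=0$ or by Lemma~\ref{lem:E7}. In all cases $2c_i>\dim S$, so $|J|=1$ by \eqref{eq:codim}.

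Suppose now that $S$ is of type $\sG_2$, $\sF_4$ or $\sE_8$. Then $S$ maps onto $G_i$ for $i\in J$, and the other factors of $K$ map trivially to $G_i$. Here $c_i=\dim G_i/B_i$ and $3c_i>\dim S$, so $|J|\le2$. If $|J|=2$, both projections of $S$ are isogenies. Our assumption on $p$ excludes special isogenies, and these types have no diagram automorphisms. By the isogeny theorem, each projection is therefore a power of $F$ followed by an inner automorphism. So $S$ is conjugate to a group of the second kind in Definition~\ref{def:standard}.
\end{proof}

\subsection{Vanishing of the normal space}

\begin{lemma}\label{lem:noslice}
Let $K$ be a standard subgroup and $N$ a finite dimensional $K$-module. If $K$ has a dense orbit in $G/B\times N$, then $N=0$.
\end{lemma}

\begin{proof}
Assume $N\neq0$. Passing to a quotient, we may take $N$ simple. Let $\mathcal S$ be the set of simple factors of $K$ that act nontrivially on $N$. It is nonempty, since $K$ has a dense orbit in $N$.

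The module $N$ is a tensor product of nontrivial simple modules, one for the simply connected cover of each $S\in\mathcal S$. Let $d_S$ be their dimensions. Then $d_S\ge m_S$, where $m_S$ is the least cardinality of a Weyl group orbit of nonzero weights of that cover.

Let $K'$ be the product of the factors not in $\mathcal S$. It acts trivially on $N$, so
\[
\dim G/B+\dim N\le\sum_{S\in\mathcal S}\dim S+\max_{z\in G/B}\dim K'z .
\]
We estimate the right-hand side block by block. For a block of type $\sE_7\sA_1$ whose factor $\sE_7$ is not in $\mathcal S$, we use Lemma~\ref{lem:E7}. The result is
\begin{equation}\label{eq:slice}
\prod_{S\in\mathcal S}d_S=\dim N\le\sum_{S\in\mathcal S}\eta_S,
\end{equation}
with the values of $\eta_S$ below. The symbol $\Delta$ marks blocks with two elements.
\[
\begin{array}{c|cccccc|c|ccc}
S&\sA_2&\sE_7&\sE_8&\Delta\sG_2&\Delta\sF_4&\Delta\sE_8&\sA_1,\sC_3,\sD_8&\sB_4&\sG_2&\sF_4\\ \hline
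\eta_S&2&16&128&2&4&8&0&12&8&28\\
m_S&3&56&240&6&24&240&\ge2&8&6&24
\end{array}
\]
A product of integers $\ge2$ is at least their sum. Outside the last three columns we have $\eta_S<m_S$. So \eqref{eq:slice} forces $\mathcal S$ to contain a factor $S_0$ from one of those three columns.

Suppose that $\mathcal S\ne\{S_0\}$, and put $D=\prod_{S\neq S_0}d_S\ge2$. In every column $\eta_S\le\frac32m_S$. Thus \eqref{eq:slice} gives $m_{S_0}D\le\eta_{S_0}+\frac32D$, whence $2m_{S_0}-3\le\eta_{S_0}$. This is false in all three cases.

Therefore $\mathcal S=\{S_0\}$. We claim that the highest weight $\lambda$ of $N$ lies in the root lattice. For $\sG_2$ and $\sF_4$ every weight does. For $\sB_4$ we have $\dim N\le12$, and a dominant weight that is not a multiple of $\omega_1$ has at least $16$ Weyl conjugates. So $\lambda$ is a multiple of the root $\omega_1$, which proves the claim.

The Weyl group of $S_0$ contains $-1$, so $N$ has a nondegenerate invariant bilinear form. By \cite[Lemmas 78 and 79]{steinberg}, this form is symmetric when $\langle\lambda,2\rho^\vee\rangle$ is even, where $2\rho^\vee$ is the sum of the positive coroots. That is the case for $\lambda$ in the root lattice. As $p\ne2$, we obtain a nonzero invariant quadratic form on $N$. This contradicts the existence of a dense orbit.
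\end{proof}

\subsection{Nonreduced stabilizers}
Let $K$ be a standard subgroup. We consider tuples $\be=(e_\beta)$ of nonnegative integers indexed by its blocks, with the convention that $e_\beta=0$ if $K_\beta=G_\beta$. We write $F_\be$ for the endomorphism of $G$ that equals $F^{e_\beta}$ on $G_\beta$.

\begin{lemma}\label{lem:thick}
Let $H$ be a subgroup scheme of $G$ such that the identity component of $H_\red$ is $K$. Then $H=F_\be^{-1}(H_0)$ for some $\be$ and some subgroup $H_0$ with $K\subset H_0\subset N_G(K)$.
\end{lemma}

\begin{proof}
We use induction on the degree of $G/H_\red\to G/H$. If $\Lie H=\Lie K$, then $H$ is reduced and we take $\be=0$.

Otherwise $\Lie H/\Lie K$ is a nonzero $K$-submodule of $\bigoplus_\beta\Lie G_\beta/\Lie K_\beta$. For a block with one element, the weights of the corresponding summand are roots. For a block with two elements, the summand is the adjoint module twisted by $F^d$, which is simple under our assumption on $p$. In both cases $K_\beta$ acts nontrivially on every composition factor of its own summand, and trivially on the other summands. So different summands have no composition factor in common. It follows that for some $\beta$ the subalgebra $\mathfrak h_\beta:=\Lie H\cap\Lie G_\beta$ strictly contains $\Lie K_\beta$.

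We claim that $\mathfrak h_\beta=\Lie G_\beta$. For a block with two elements this follows from simplicity. For a block with one element, $\mathfrak h_\beta$ is the sum of the Lie algebra of the maximal torus and of the root spaces for a set $\Psi$ of roots. The structure constants $N_{\alpha,\alpha'}$ of a Chevalley basis are nonzero in $k$ whenever $\alpha+\alpha'$ is a root, so $\Psi$ is closed. It therefore defines a subalgebra of the complex simple Lie algebra of the same type.

The proper subgroups in Table~\ref{table:subgroups} correspond to maximal subalgebras over $\mathbb C$. Indeed, these subalgebras are maximal among the reductive ones by \cite{borel-siebenthal}. They lie in no proper parabolic subalgebra, being semisimple of maximal rank. Hence $\Psi$ contains all roots, which proves the claim.

Consequently $H$ contains the first Frobenius kernel of $G_\beta$. Let $F_\beta$ be equal to $F$ on $G_\beta$ and to the identity on the other blocks. Then $H=F_\beta^{-1}(H_1)$, where $H_1=F_\beta(H)$. The identity component of $(H_1)_\red$ is $F_\beta(K)=K$. The map $G/H_\red\to G/H\cong G/H_1$ factors as
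\[
G/H_\red\longrightarrow G/(H_1)_\red\longrightarrow G/H_1 .
\]
The first arrow is induced by $F_\beta$, and it is inseparable because $K_\beta\ne G_\beta$. So the induction hypothesis applies to $H_1$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:class}
Up to isomorphism, the smooth affine spherical $G$-varieties are the homogeneous spaces
\[
X(K,H_0,\be):=G/F_\be^{-1}(H_0),
\]
where $K$ is a standard subgroup and $H_0$ is a subgroup with $K\subset H_0\subset N_G(K)$.
\end{proposition}

\begin{proof}
Let $X$ be a smooth affine spherical $G$-variety, and let $G/H$, $K$ and $N$ be as in Lemma~\ref{lem:normal}. By that lemma $K$ is reductive and spherical. By Lemma~\ref{lem:standard} we can choose the base point so that $K$ is standard. Lemma~\ref{lem:noslice} gives $N=0$, so $X=G/H$. Lemma~\ref{lem:thick} now shows that $X$ has the stated form.

Conversely, $N_G(K)/K$ is finite by Lemma~\ref{lem:normalizer} below. So each $X(K,H_0,\be)$ is smooth, affine and spherical.
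\end{proof}

\section{Recovering the variety from its weight monoid}\label{sec:recover}

In this section we finish the proof of Theorem~\ref{thm:true} by reading off $K$, $\be$ and $H_0$ from the weight monoid. For a block $\beta$ of a standard subgroup $K$, we write $\Lambda_\beta$ for the weight lattice of $G_\beta$ and put $\Gamma_\beta=\Gamma(G_\beta/K_\beta)$. The \textbf{rank} of a monoid of weights is the rank of the lattice it generates.

\begin{lemma}\label{lem:normalizer}
The group $A:=N_G(K)/K$ is the product of the groups $A_\beta:=N_{G_\beta}(K_\beta)/K_\beta$, and each $A_\beta$ has order at most $2$.
\end{lemma}

\begin{proof}
The first assertion is clear. If $\beta$ has one element, then $K_\beta$ is semisimple of maximal rank. So $A_\beta$ embeds in the group of automorphisms of the Dynkin diagram of $K_\beta$ that preserve the root lengths in $G_\beta$. By Table~\ref{table:subgroups}, this group has order at most $2$.

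If $\beta$ has two elements, every class in $A_\beta$ has a representative $(1,g)$. Then $g$ is central, so $g=1$.
\end{proof}

\begin{lemma}\label{lem:rank}
\begin{enumerate}[(a)]
\item Let $\beta=\{i\}$. Then $\Gamma_\beta=0$ if and only if $K_\beta=G_i$. The rank of $\Gamma_\beta$ equals that of $G_i$ if and only if $\varepsilon_i=0$.
\item Let $K_\beta=\{(g,F^d(g))\}$. Then $\Gamma_\beta=\{(p^d\lambda,\lambda)\colon\lambda\text{ dominant}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume $G=G_i$, and we put $Y=G/K_\beta$. If $Y$ is not a point, then $k[Y]$ has a finite dimensional submodule with a nonzero weight. A dominant weight of maximal length of this submodule is the weight of a $B$-eigenvector. This proves the first statement.

The condition $\varepsilon_i=0$ means that $\dim Y=\dim B$. Equivalently, the stabilizer $B_y$ of a point $y$ of the dense $B$-orbit is finite. In that case every character of $B$ has a nonzero multiple that is the weight of an eigenvector in $k(Y)$. So $\Gamma_\beta$ has full rank.

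Conversely, suppose that $\Gamma_\beta$ has full rank. Its elements are trivial on $B_y$, so $\dim B_y=\dim U_y$. Moreover, there is a $B$-eigenvector $f\in k[Y]$ whose weight $\lambda$ is regular. Let $V$ be the $G$-module generated by $f$, and let $\ell\subset V^*$ be the line of weight $-\lambda$. This line is stable under the Borel subgroup $B^-$ opposite to $B$.

Since $f(y)\ne0$, evaluation at $y$ defines a point of $\PP(V^*)$ whose $T$-orbit has $\ell$ in its closure. This point is fixed by $U_y$. If $\dim U_y>0$, then by semicontinuity the stabilizer of $\ell$ in $U$ has positive dimension too. The stabilizer of $\ell$ in $G$ is then a parabolic subgroup strictly containing $B^-$, and $-\lambda$ extends to a character of it. This contradicts the regularity of $\lambda$. Hence $B_y$ is finite.

For (b), the variety $G_\beta/K_\beta$ is $G_i$ with the action $(g_1,g_2)\cdot x=F^d(g_1)\,x\,g_2^{-1}$. For $d=0$ its weight monoid consists of the pairs $(-w_0\lambda,\lambda)$ with $\lambda$ dominant, where $w_0$ is the longest element of the Weyl group. In our types $w_0=-1$. Twisting by $F^d$ multiplies the first component by $p^d$.
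\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
By Proposition~\ref{prop:class}, it remains to show that the weight monoid $\Gamma$ of $X(K,H_0,\be)$ determines $K$, $\be$ and $H_0$.

We first compute $\Gamma$. We have $\Gamma(G/K)=\bigoplus_\beta\Gamma_\beta$. The group $A$ acts on $G/K$ by $G$-automorphisms. It therefore acts on the $B$-eigenline of weight $\lambda$ through a character $\chi_\lambda$. This defines a homomorphism of monoids
\[
\chi\colon\bigoplus_\beta\Gamma_\beta\longrightarrow\Hom(A,\{\pm1\}).
\]
Since $p$ is odd, $k[G/K]$ is the direct sum of its $A$-eigenspaces. Each nonzero eigenspace is a $G$-module, so it contains a $B$-eigenvector. As $A$ acts faithfully, $\chi$ is surjective.

The variety $X(K,H_0,\be)$ is $G/H_0$ with the action twisted by $F_\be$. Hence
\begin{equation}\label{eq:monoid}
\Gamma=\Bigl\{\sum_\beta p^{e_\beta}\lambda_\beta\ \colon\ \lambda=(\lambda_\beta)\in\bigoplus_\beta\Gamma_\beta,\ \chi_\lambda\text{ is trivial on }H_0/K\Bigr\}.
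\end{equation}

\underline{Step 1:} $\Gamma$ determines $K$. By \eqref{eq:monoid}, the cone $C=\Q_{\ge0}\Gamma$ is the product of the cones $\Q_{\ge0}\Gamma_\beta$. By Lemma~\ref{lem:rank}(b), a pair $\{i,j\}$ is a block exactly when $C$ contains a nonzero weight of $G_i\times G_j$, but no nonzero weight of $G_i$ or of $G_j$ alone. The ratio of the two components of such a weight gives $K_{\{i,j\}}$.

For each remaining index $i$, the cone $C$ gives the rank of $\Gamma_{\{i\}}$. By Lemma~\ref{lem:rank}(a), this rank distinguishes the three subgroups of $G_i$ in Table~\ref{table:subgroups}.

\underline{Step 2:} $\Gamma$ determines $\be$. Let $\beta$ be a block with $K_\beta\ne G_\beta$, and let $s>0$ be the rank of $\Gamma_\beta$. By \eqref{eq:monoid},
\[
2p^{e_\beta}\Gamma_\beta\subset\Gamma\cap\Lambda_\beta\subset p^{e_\beta}\Gamma_\beta .
\]
So the index of $\Z(\Gamma\cap\Lambda_\beta)$ in $\Z\Gamma_\beta$ is $p^{se_\beta}$ times a power of $2$. Since $p$ is odd, this determines $e_\beta$.

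\underline{Step 3:} $\Gamma$ determines $H_0$. Once $K$ and $\be$ are known, \eqref{eq:monoid} tells us for which $\lambda$ the character $\chi_\lambda$ is trivial on $H_0/K$. Because $\chi$ is surjective, we thus know all characters of $A$ that are trivial on $H_0/K$. They determine $H_0/K$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``only if'' part is Theorem~\ref{thm:false}. In types $\sG_2$, $\sF_4$ and $\sE_8$ the root lattice equals the weight lattice. So a semisimple group all of whose simple factors have these types is their direct product, and the ``if'' part is Theorem~\ref{thm:true}.
\end{proof}

\end{document}
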